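\documentclass[11pt]{amsart}
\usepackage{amssymb}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\sM}{{\mathcal M}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\be}{{\mathbf e}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\denom}{denom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Exact Denominators of Intersection Numbers]{Exact Denominators of $n$-point Intersection Numbers and Automorphisms of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Let $\overline{\sM}_{g,n}$ be the moduli space of stable complex curves of genus $g$ with $n$ marked points, where $2g-2+n>0$, and let $\psi_i$ be the first Chern class of the cotangent line at the $i$-th point. The intersection numbers
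$$\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g=\int_{\overline{\sM}_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n},\qquad \sum_{i=1}^n d_i=3g-3+n,$$
are rational, and they are determined by the Witten--Kontsevich theorem \cite{Wi,Ko}. They are the coefficients of the $n$-point function
$$F_g(x_1,\dots,x_n)=\sum_{d_1,\dots,d_n}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\,x_1^{d_1}\cdots x_n^{d_n}.$$
In the unstable cases one sets $F_0(x)=x^{-2}$ and $F_0(x,y)=(x+y)^{-1}$.

We use the Witten--Kontsevich theorem in the following form. For a subset $I$ of $\underline n=\{1,\dots,n\}$ put $x_I=(x_i)_{i\in I}$ and $S_I=\sum_{i\in I}x_i$. Write $S=S_{\underline n}$ and $U_g=S^2F_g$, with $U_{-1}=0$. Then $U_g(x)=x^{3g}/(24^gg!)$ for $n=1$, and for $n\geq2$
\begin{equation}\label{kdv}
(2g+n-1)U_g=\frac{S^3}{12}U_{g-1}+\frac S2\sum_{\underline n=I\coprod J}\ \sum_{h=0}^gU_h(x_I)U_{g-h}(x_J),
\end{equation}
where $(I,J)$ runs over ordered pairs of nonempty sets. This is the first KdV equation combined with the string and dilaton equations; see \cite[Proposition 2.1]{LX3}.

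Write $\denom(r)$ for the denominator of a rational number $r$ in lowest terms, and $\ord(p,r)$ for its $p$-adic valuation. The subject of this paper is the integer
$$D_{g,n}=\lcm\Big\{\denom\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\ \Big|\ \sum_{i=1}^n d_i=3g-3+n\Big\}.$$
For example, $D_{g,1}=24^gg!$. Let $\mathcal D_g$ be the least common multiple of the $D_{g,n}$ over all $n\geq 1$.

Itzykson and Zuber \cite{IZ} conjectured that $|\Aut(X)|$ divides $\mathcal D_g$ for every compact Riemann surface $X$ of genus $g'$ with $2\leq g'\leq g$. Liu and Xu \cite[Theorem 4.8]{LX1} proved that $|\Aut(X)|$ already divides $D_{g,3}$, by giving lower bounds for the exponents of primes in $D_{g,3}$. They showed by examples that the statement can fail for $D_{g,2}$ and for stable curves. They also conjectured a formula for $\mathcal D_g$ \cite[Conjecture 2.5]{LX1} and proved it at the prime $2$. Recently Holmes \cite{Ho} proved that the common denominator of all genus $g$ Hodge integrals is a Minkowski number, and that this number is divisible by $|\Aut(\Sigma)|$ for all stable curves $\Sigma$ of genus at most $g$. His theorem gives the exponents of $2$ and $3$ in $D_{g,n}$. For $p\geq5$ it gives an upper bound which does not depend on $n$.

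We determine $D_{g,n}$ for all $g$ and $n$. For $n\geq2$ the answer (Theorem \ref{exact}) is
$$D_{g,n}=\lcm\Big\{24^gg!,\ \ \prod_{i=1}^{n-1}(2g_i+1)!!\ \Big|\ g_i\geq0,\ \sum_{i=1}^{n-1}g_i=g\Big\}.$$
More generally, Theorem \ref{box} gives the exact common denominator when arbitrary upper bounds are imposed on $d_1,\dots,d_{n-1}$.

This leads to the sharp form of the theorem of Liu and Xu. The order of $\Aut(X)$ divides $D_{g,2}$, with the single exception of the Fermat quintic when $g=6$, and this holds in the largest possible range of $g'$ (Theorem \ref{smooth}). For a stable curve with $c$ irreducible components, the order of the group of automorphisms preserving each component divides $D_{g,c+1}$, with the same exception, and $c+1$ cannot be lowered (Theorem \ref{stable}).

Section 2 rewrites the solution of \eqref{kdv} in a form whose denominators can be read off. The formula for $D_{g,n}$ is proved in Section 3, and its prime factorization is given in closed form in Section 4. The conjectured value of $\mathcal D_g$ appears there as the case of large $n$. Section 5 treats automorphism groups.

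\vskip 30pt
\section{The $n$-point function}

Integral formulae for the $n$-point function were given by Okounkov \cite{Ok} and Buryak \cite{Bu}, and Liu and Xu \cite{LX3} iterated \eqref{kdv} to obtain a sum over binary trees. The iteration divides by $2g+n-1$ at each step, which creates denominators that cancel in the sum. To avoid them, we solve \eqref{kdv} by an integral over a polytope and then cut the polytope into parallelotopes.

Let $x_1,\dots,x_n$ be positive real numbers. On $H=\{y\in\mathbb R^n\mid\sum y_i=0\}$ we use the Lebesgue measure for which $H\cap\mathbb Z^n$ has covolume $1$. For $n=1$ this is a point of mass $1$. Let $Z=Z(x_1,\dots,x_n)\subset H$ be the set of points
\begin{equation}\label{param}
y_i=\frac{x_i}{2}\sum_{j\neq i}x_js_{ij},\qquad s_{ij}=-s_{ji}\in[-1,1].
\end{equation}
Thus $Z$ is a zonotope. It is the Minkowski sum of the segments $[-v_{ij},v_{ij}]$ for $i<j$, where $v_{ij}=\frac12x_ix_j(\varepsilon_i-\varepsilon_j)$ and the $\varepsilon_i$ are the standard basis vectors. Put $q(y)=\sum_i y_i^2/(2x_i)$.

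\begin{lemma}\label{zono}
For $g\geq0$ and $n\geq1$,
$$x_1\cdots x_n\,S\,F_g(x_1,\dots,x_n)=\frac1{g!}\int_Z\Big(\frac{S^3}{24}-q(y)\Big)^g dy.$$
\end{lemma}

\begin{proof}
Consider the two power series in $z$
$$f(z)=e^{-z^2S^3/24}\sum_{g\geq0}U_g\,z^{2g+n-1},\qquad V(z)=z^{n-1}\int_Ze^{-z^2q(y)}dy,$$
and let $f_I$, $V_I$ be the same series for the variables $x_I$. The lemma says that $f=SV/(x_1\cdots x_n)$. For $n=1$ both sides are $1$. Let $n\geq2$, so that both sides vanish at $z=0$. Since $S^3-S_I^3-S_J^3=3SS_IS_J$, equation \eqref{kdv} becomes
\begin{equation}\label{ode}
f'(z)=\frac S2\sum_{\underline n=I\coprod J}e^{-z^2SS_IS_J/8}f_I(z)f_J(z).
\end{equation}

The face of $Z$ on which a linear form $\sum c_iy_i$ is maximal is obtained by setting $s_{ij}=1$ whenever $c_i>c_j$. It is a facet exactly when the $c_i$ take two distinct values. So the facets are indexed by the ordered pairs $(I,J)$, and the facet of $(I,J)$ is $w+Z(x_I)\times Z(x_J)$, where
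$$w_i=\tfrac12x_iS_J\quad(i\in I),\qquad w_j=-\tfrac12x_jS_I\quad(j\in J).$$
It lies in the hyperplane $\sum_{i\in I}y_i=\frac12S_IS_J$. If $\sum_{i\in I}y_i=\sum_{j\in J}y_j=0$, then
$$q(uw+y)=\tfrac18u^2SS_IS_J+q(y).$$
The form $\sum_{i\in I}y_i$ maps $H\cap\mathbb Z^n$ onto $\mathbb Z$, and its kernel is the product of the lattices belonging to $I$ and $J$. For $z>0$ we have $V(z)=\int_{zZ}e^{-q(y)}dy$. Cutting $zZ$ into the pyramids over its facets with apex $0$, we get
$$V(z)=\sum_{\underline n=I\coprod J}\frac{S_IS_J}2\int_0^ze^{-u^2SS_IS_J/8}\,V_I(u)V_J(u)\,du.$$
Hence the series $SV/(x_1\cdots x_n)$ also satisfy \eqref{ode}, and the lemma follows by induction on $n$.
\end{proof}

Let $T$ be a tree with vertex set $\underline n$. For $i<n$, let $i'$ be the neighbor of $i$ on the path from $i$ to $n$, and put $s_{ii'}=-s_{i'i}=t_i$. This attaches the variables $t_1,\dots,t_{n-1}$ to the edges of $T$.

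\begin{proposition}\label{trees}
Let $n\geq2$. For each tree $T$ on $\underline n$ one can choose signs $s_{ij}=-s_{ji}\in\{\pm1\}$, for the pairs $\{i,j\}$ that are not edges of $T$, such that
\begin{equation}\label{tree}
S\,F_g=\sum_T\ \prod_{i=1}^nx_i^{\deg_T(i)-1}\cdot\frac1{2^{n-1}}\int_{[-1,1]^{n-1}}\frac{Q_T^g}{g!}\,dt_1\cdots dt_{n-1}
\end{equation}
as polynomials in $x_1,\dots,x_n$, where
\begin{equation}\label{Q}
Q_T=\frac{S^3}{24}-\frac18\sum_{u=1}^n\ \sum_{v,w\neq u}x_ux_vx_w\,s_{uv}s_{uw}.
\end{equation}
\end{proposition}

\begin{proof}
We use Shephard's dissection \cite{Sh}. A zonotope $\sum_\alpha[-v_\alpha,v_\alpha]$ is the union of parallelotopes
$$\sum_{\alpha\in B}[-v_\alpha,v_\alpha]+\sum_{\alpha\notin B}\pm v_\alpha$$
with disjoint interiors, one for each subset $B$ of the generators that is a basis of their span. The signs can be chosen so that they do not change when the $v_\alpha$ are multiplied by positive numbers.

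We recall the inductive construction, which shows the last point. Write the zonotope as $Z'+[-v,v]$. If $v$ is not in the span of $Z'$, this is a prism over $Z'$. Otherwise it splits into $Z'-v$ and the prisms $\Phi+[-v,v]$ over those facets $\Phi$ of $Z'$ whose outer normal is positive on $v$. There is one such facet for each hyperplane that is spanned by generators of $Z'$ and does not contain $v$. It is the zonotope of the generators in that hyperplane, translated by a signed sum of the other generators of $Z'$. The sign of a generator depends only on the side of the hyperplane on which it lies.

For our $Z$ the bases are the trees $T$. The vectors $\varepsilon_i-\varepsilon_{i'}$ form a basis of $H\cap\mathbb Z^n$, so the parallelotope of $T$ has volume $\prod_{i<n}x_ix_{i'}=\prod_{i\leq n}x_i^{\deg_T(i)}$. By \eqref{param}, the function $S^3/24-q(y)$ equals $Q_T$ on it. Lemma \ref{zono} now gives \eqref{tree} for all positive $x_i$, hence identically.
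\end{proof}

For $n=2$, formula \eqref{tree} is a form of Dijkgraaf's two-point function (see \cite{LX3}). For instance, it gives
$$F_2(x,1)=\frac{(1+x)^5}{1152}-\frac{x(1+x)^3}{576}+\frac{x^2(1+x)}{640},$$
in which the coefficient of $x^2$ is the known value $\langle\tau_2\tau_3\rangle_2=\frac{29}{5760}$.

\vskip 30pt
\section{Exact values of $D_{g,n}$}

In this section $n\geq2$ and $2g-2+n>0$. Bold letters denote vectors of $n-1$ nonnegative integers. We write $|\be|=e_1+\dots+e_{n-1}$, and $\be\leq\bd$ if $e_i\leq d_i$ for all $1\leq i<n$. For $|\be|\leq g$ define
$$N_g(\be)=24^{e_0}\,e_0!\,\prod_{i=1}^{n-1}(2e_i+1)!!,\qquad\text{where }e_0=g-|\be|.$$
As usual $(-1)!!=1$. We will use Legendre's bound $\ord(p,k!)\leq\frac{k-1}{p-1}$ for $k\geq1$. Since $(2e+1)!=2^ee!\,(2e+1)!!$, it gives for odd $p$
\begin{equation}\label{leg}
\ord(p,(2e+1)!!)\leq\frac{2e}{p-1}-\ord(p,e!).
\end{equation}

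\begin{lemma}\label{matrix}
Let $(k_{ij})_{0\leq i,j<n}$ be a symmetric matrix of nonnegative integers such that all the numbers $e_i=k_{ii}+\frac12\sum_{j\neq i}k_{ij}$ are integers. Then
$$\frac{e_0!\prod_{i=1}^{n-1}(2e_i-1)!!}{\prod_{i\leq j}k_{ij}!}\in\mathbb Z[\tfrac12].$$
\end{lemma}

\begin{proof}
Let $p$ be an odd prime and $l\geq1$. We count the factors divisible by $p^l$ in the numerator and in the denominator. Put $c_{ij}=\lfloor k_{ij}/p^l\rfloor$ and $c_i=2c_{ii}+\sum_{j\neq i}c_{ij}$. The denominator has $C=\sum_{i\leq j}c_{ij}=\frac12\sum_ic_i$ such factors.

We have $p^lc_i\leq2e_i$. So $(2e_i-1)!!$ contains the factor $p^lu$ for every odd $u$ with $1\leq u\leq c_i$, and these are at least $c_i/2$ in number. Likewise $e_0!$ has at least $\lfloor c_0/2\rfloor\geq (c_0-1)/2$ factors divisible by $p^l$. The count for the numerator is therefore at least $C-\frac12$, and being an integer it is at least $C$. Summing over $l$ proves the lemma.
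\end{proof}

\begin{proposition}\label{triangular}
Let $\sum_{i=1}^nd_i=3g-3+n$ and $\bd=(d_1,\dots,d_{n-1})$.
\begin{itemize}
\item[i)] The number $24^gg!\,\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g$ has odd denominator.

\item[ii)] There are $\gamma(\bd,\be)\in\mathbb Z[\frac12]$ such that
$$\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g=\sum_{\be\leq\bd,\ |\be|\leq g}\frac{\gamma(\bd,\be)}{N_g(\be)},$$
and such that, if $|\bd|\leq g$,
$$\gamma(\bd,\bd)=\prod_{i=1}^{n-1}\frac{(2d_i-1)!!}{(-8)^{d_i}\,d_i!}.$$
\end{itemize}
\end{proposition}

\begin{proof}
Set $x_n=1$. The intersection number is the coefficient of $x^{\bd}=\prod_{i<n}x_i^{d_i}$ in $F_g$, and $S$ is a unit of $\mathbb Z[[x_1,\dots,x_{n-1}]]$ with constant term $1$. The mean of $t^k$ over $[-1,1]$ is $1/(k+1)$ for even $k$ and $0$ for odd $k$. Since $24Q_T$ has integer coefficients, part (i) follows from \eqref{tree}.

For part (ii), put $t_0=1$ and write
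$$Q_T=\sum_{0\leq i\leq j<n}a_{ij}t_it_j,\qquad a_{ji}=a_{ij}\in\mathbb Q[x_1,\dots,x_{n-1}].$$
By \eqref{Q}, the polynomial $24a_{00}$ has integer coefficients, and so does $8a_{ij}$ for $(i,j)\neq(0,0)$. If $t_i$ occurs in $s_{uv}s_{uw}$, then $i\in\{u,v,w\}$. Therefore
\begin{equation}\label{divides}
x_i\mid a_{ij}\qquad\text{for }1\leq i<n,\ 0\leq j<n.
\end{equation}

Expanding $Q_T^g$ in \eqref{tree} and integrating, we write $F_g$ as the sum of the terms
\begin{equation}\label{term}
\frac1S\ \prod_{i=1}^{n-1}\frac{x_i^{\deg_T(i)-1}}{2e_i+1}\ \prod_{0\leq i\leq j<n}\frac{a_{ij}^{k_{ij}}}{k_{ij}!}.
\end{equation}
Here $T$ is a tree, $(k_{ij})$ is a symmetric matrix of nonnegative integers with $\sum_{i\leq j}k_{ij}=g$, the numbers $e_i$ are defined as in Lemma \ref{matrix}, and $e_1,\dots,e_{n-1}$ are required to be integers. As $e_0+\dots+e_{n-1}=g$, the number $e_0$ is an integer as well. By Lemma \ref{matrix} and the inequality $k_{00}\leq e_0$, the product of \eqref{term} with $N_g(\be)$ has coefficients in $\mathbb Z[\frac12]$. Let $\gamma(\bd,\be)$ be the coefficient of $x^\bd$ in the sum of these products over all terms with a given $\be$.

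By \eqref{divides}, the term \eqref{term} is divisible by $x_i$ to the power
$$\deg_T(i)-1+\sum_{j=0}^{n-1}k_{ij}=e_i+(\deg_T(i)-1)+\frac12\sum_{j\neq i}k_{ij}$$
for each $1\leq i<n$. Hence $\gamma(\bd,\be)=0$ unless $\be\leq\bd$. If $\be=\bd$, only one term contributes: $T$ is the star with center $n$, and $(k_{ij})$ is diagonal with $k_{00}=g-|\bd|$ and $k_{ii}=d_i$. For the star, $a_{ii}=-x_i(1+x_i)/8$ for $i\geq1$, and $a_{00}$ has constant term $1/24$. This gives the stated value of $\gamma(\bd,\bd)$.
\end{proof}

Double factorials have appeared in this context before. Liu and Xu \cite[Theorem 3.1]{LX3} showed that the extreme coefficients of their normalized $n$-point function are $1/(4^g\prod(2d_i+1)!!)$, and our value of $\gamma(\bd,\bd)$ is a version of that computation. In \cite{LX4} they studied the integrality of $24^gg!\prod_{i<n}(2d_i+1)!!\,\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g$. In Proposition \ref{triangular} the factorial and the double factorials have to share the genus $g$ among them, and this makes the resulting bound exact.

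\begin{theorem}\label{box}
For every $\bb=(b_1,\dots,b_{n-1})$,
\begin{multline*}
\lcm\big\{\denom\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\ \big|\ d_i\leq b_i\text{ for }1\leq i<n\big\}\\
=\lcm\big\{N_g(\be)\ \big|\ \be\leq\bb,\ |\be|\leq g\big\}.
\end{multline*}
\end{theorem}

\begin{proof}
The exponent of $2$ on the right is that of $N_g(\mathbf 0)=24^gg!$. By Proposition \ref{triangular}(i) the exponent on the left is not larger. It is attained at $\bd=\mathbf 0$, where the intersection number is $1/(24^gg!)$.

Let $p$ be an odd prime, and let $\mu$ be its exponent on the right. By Proposition \ref{triangular}(ii), its exponent on the left is at most $\mu$. Among the vectors $\bd\leq\bb$ with $|\bd|\leq g$ and $\ord(p,N_g(\bd))=\mu$, choose one with $|\bd|$ minimal.

We claim that each $2d_i+1$ is a power of $p$ (possibly $1$). If not, write $p^a<2d_i+1<p^{a+1}$ and $2d_i+1=p^a+2r$. For $1\leq u\leq r$, a power of $p$ dividing $p^a+2u$ is at most $p^a$, so it divides $u$. Hence
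$$\ord\Big(p,\frac{(2d_i+1)!!}{(p^a)!!}\Big)=\sum_{u=1}^r\ord(p,p^a+2u)\leq\ord(p,r!).$$
Replacing $d_i$ by $d_i-r$ multiplies $(g-|\bd|)!$ by a multiple of $r!$. So it does not decrease $\ord(p,N_g(\bd))$, contrary to the minimality of $|\bd|$. This proves the claim.

If $2d+1=p^a$, then $(2d-1)!!=\prod_{u=1}^d(p^a-2u)$ has the same $p$-adic valuation as $d!$. Thus $\gamma(\bd,\bd)$ is a $p$-adic unit. Put $d_n=3g-3+n-|\bd|$, which is at least $2g-3+n\geq0$. In the sum of Proposition \ref{triangular}(ii), the term $\be=\bd$ has valuation $-\mu$. By minimality, every other term has larger valuation. So $\ord(p,\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g)=-\mu$.
\end{proof}

\begin{theorem}\label{exact}
For $n\geq2$, the number $D_{g,n}$ is the least common multiple of $24^gg!$ and the products
\begin{equation}\label{products}
(2g_1+1)!!\cdots(2g_{n-1}+1)!!,\qquad g_i\geq0,\quad g_1+\dots+g_{n-1}=g.
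\end{equation}
The exponents of $2$ and $3$ in $D_{g,n}$ are those in $24^gg!$. The exponent of a prime $p\geq5$ is its largest exponent in a product \eqref{products}.
\end{theorem}

\begin{proof}
Taking all $b_i$ large in Theorem \ref{box}, we see that $D_{g,n}$ is the least common multiple of all the $N_g(\be)$. These include $24^gg!$ and the products \eqref{products}, as the cases $\be=\mathbf 0$ and $|\be|=g$.

Now take any $\be$. Since $(2e_i+1)!!$ is odd and $\ord(3,(2e_i+1)!!)\leq e_i$ by \eqref{leg}, we have $\ord(p,N_g(\be))\leq\ord(p,24^gg!)$ for $p=2,3$. Let $p\geq5$. The quotient $(2e_1+2e_0+1)!!/(2e_1+1)!!$ is a product of $e_0$ consecutive odd numbers, and for each $l$ at least $\lfloor e_0/p^l\rfloor$ of them are divisible by $p^l$. So its valuation is at least that of $e_0!$. Replacing $e_1$ by $e_1+e_0$ therefore turns $N_g(\be)$ into a product \eqref{products} without decreasing its valuation.
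\end{proof}

In particular,
$$D_{g,2}=\lcm\big(24^gg!,\ (2g+1)!!\big).$$

\vskip 30pt
\section{Prime factors of $D_{g,n}$}

The maximum in Theorem \ref{exact} can be evaluated in closed form.

\begin{theorem}\label{closed}
Let $p\geq5$ be a prime and $n\geq3$. Put $M=2g+n-1$ and $a=\lfloor\log_p\frac{M}{n-2}\rfloor$. Then
$$\ord(p,D_{g,n})=\sum_{j=1}^a\left\lfloor\frac{M}{2p^j}+\frac{n-1}2\right\rfloor+\left\lfloor\frac{Mp^{-a}-n+2}{p-1}\right\rfloor.$$
\end{theorem}

\begin{proof}
Put $m=n-1$, $L=Mp^{-a}$ and $l=\lfloor\frac{L-m+1}{p-1}\rfloor$. By Theorem \ref{exact}, we must find the maximum of
\begin{equation}\label{double}
\sum_{i=1}^m\ord(p,k_i!!)=\sum_{j\geq1}\sum_{i=1}^m\left\lfloor\frac{k_i}{2p^j}+\frac12\right\rfloor
\end{equation}
over positive odd integers $k_1,\dots,k_m$ with sum $M$. The summand on the right counts the odd multiples of $p^j$ up to $k_i$.

We first prove the lower bound. Since $m-1\leq L<(m-1)p$, we have $0\leq l<m-1$. Take $l$ of the numbers $k_1,\dots,k_{m-1}$ equal to $p^{a+1}$ and the others equal to $p^a$. Then $k_m=M-p^a(m-1+l(p-1))$ is nonnegative. It is odd because $M\equiv m\pmod2$, so it is positive. For $1\leq j\leq a$ and $i<m$ the number $\frac{k_i}{2p^j}+\frac12$ is an integer, so the inner sum in \eqref{double} equals $\lfloor\frac M{2p^j}+\frac m2\rfloor$. For $j=a+1$ the inner sum is at least $l$.

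For the upper bound let the $k_i$ be arbitrary. If $a=0$, then by \eqref{leg} the sum \eqref{double} is at most $\lfloor\frac{M-m}{p-1}\rfloor\leq l$. Let $a\geq1$. For $j<a$ the inner sum is at most $\lfloor\frac M{2p^j}+\frac m2\rfloor$. Suppose that exactly $r$ of the $k_i$ are smaller than $p^a$. These contribute nothing for $j\geq a$. Each of the other $k_i$ contributes, for all $j>a$ together, at most
$$\sum_{j>a}\left\lfloor\frac{k_i}{p^j}\right\rfloor=\ord\big(p,\lfloor k_ip^{-a}\rfloor!\big)\leq\frac{k_ip^{-a}-1}{p-1}.$$
So the terms of \eqref{double} with $j\geq a$ add up to at most
$$\phi(r)=\left\lfloor\frac{L+m-r}2\right\rfloor+\left\lfloor\frac{L-m+r}{p-1}\right\rfloor.$$
We have $\phi(r+2)\leq\phi(r)$, and both $\phi(0)$ and $\phi(1)$ are at most $\lfloor\frac{L+m}2\rfloor+l$. This is the required bound.
\end{proof}

Taking $n=3$, we obtain the exact size of the number that appears in the theorem of Liu and Xu.

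\begin{corollary}
For every prime $p\geq5$,
$$\ord(p,D_{g,3})=\ord(p,(g+1)!)+\lfloor\log_p(2g+1)\rfloor.$$
\end{corollary}

Our formulae give
\begin{align*}
D_{6,2}&=2^{22}\cdot3^8\cdot5\cdot7\cdot11\cdot13,\\
D_{11,3}&=2^{41}\cdot3^{15}\cdot5^3\cdot7^2\cdot11^2\cdot13\cdot17\cdot19\cdot23,
\end{align*}
in agreement with the two values computed in \cite{LX1}. Next we find the point at which the exponent of $p$ stops growing with $n$.

\begin{corollary}\label{limit}
Let $p$ be a prime with $5\leq p\leq2g+1$, and let $k=\lfloor\frac{2g}{p-1}\rfloor$.
\begin{itemize}
\item[i)] We have $\ord(p,\denom\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g)\leq k$. If equality holds, then at least $k+1$ of the $d_i$ satisfy $d_i\geq\frac{p-1}2$.

\item[ii)] Equality holds for $n=k+1$ and $d_1=\dots=d_k=\frac{p-1}2$.

\item[iii)] We have $\ord(p,D_{g,n})=k$ if $n\geq k+1$, and $\ord(p,D_{g,n})<k$ otherwise.
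\end{itemize}
\end{corollary}

\begin{proof}
For $n=1$ we have $\ord(p,g!)<\frac g{p-1}<\frac{k+1}2\leq k$. Let $n\geq2$. By \eqref{leg} and Legendre's bound, $\ord(p,N_g(\be))\leq\frac{2g}{p-1}$, and this bound drops by at least $1$ if one of $e_0,\dots,e_{n-1}$ is at least $p$. So $\ord(p,N_g(\be))\leq k$, and equality forces all $e_i<p$. In that case $\ord(p,N_g(\be))$ is the number of $i\geq1$ with $e_i\geq\frac{p-1}2$. Ordering the indices so that $d_n$ is the largest, we get (i) from Proposition \ref{triangular}.

Apply Theorem \ref{box} with $n=k+1$ and all $b_i=\frac{p-1}2$. Since $p^k\mid N_g(\bb)$, some $\bd\leq\bb$ gives equality, and by (i) it must be $\bb$. This proves (ii). Part (iii) follows, because $D_{g,n}\mid D_{g,n+1}$ by Theorem \ref{exact}.
\end{proof}

Primes larger than $2g+1$ do not divide $D_{g,n}$, by Theorem \ref{exact}. Hence $\ord(p,\mathcal D_g)=\lfloor\frac{2g}{p-1}\rfloor$ for all $p\geq5$, and for $g\geq 2$ we have $D_{g,n}=\mathcal D_g$ exactly when $n\geq\lfloor g/2\rfloor+1$. This limiting case, including the extremal numbers in (ii), was predicted in \cite[Conjecture 2.5]{LX1} and \cite[Conjecture 4.1]{LX2}.

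\vskip 30pt
\section{Automorphism groups of smooth and stable curves}

The Fermat quintic is the plane curve $x^5+y^5+z^5=0$. It has genus $6$, and its automorphism group has order $150$, with Sylow $5$-subgroup $(\mathbb Z/5)^2$. The following consequences of the Riemann--Hurwitz formula are classical.

\begin{lemma}\label{RH}
Let $p$ be an odd prime, and let a group $P$ of order $p^r>1$ act faithfully on a compact Riemann surface $X$ of genus $h\geq2$.
\begin{itemize}
\item[i)] If $p=3$, then $3^r\leq9(h-1)$.

\item[ii)] If $p\geq5$, then $2h-2\geq p^{r-1}(p-3)$. In particular $p\leq2h+1$.

\item[iii)] If $p^r=25$ and $h\leq7$, then $X$ is the Fermat quintic.
\end{itemize}
\end{lemma}

\begin{proof}
We have $2h-2=p^r\chi$ with $\chi=2h_0-2+\sum_i(1-1/n_i)>0$, where $h_0$ is the genus of $X/P$ and the branching orders $n_i\geq p$ are powers of $p$. If $h_0\geq1$, or if there are at least four branch points, then $\chi\geq1-1/p$. Otherwise $h_0=0$ and there are exactly three branch points. Then either the orders are $(p,p,p)$ and $\chi=1-3/p$, or $\chi\geq1-2/p-1/p^2$. This gives (ii). For $p=3$ it gives $\chi\geq2/9$, which is (i).

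In (iii) we have $\chi\leq12/25$, so $X/P$ is a sphere with three branch points of order $5$. Since $P$ is abelian of order $25$, it is the full abelianization of the triangle group of type $(5,5,5)$. The covering is therefore unique, and the Fermat quintic is such a covering.
\end{proof}

\begin{theorem}\label{smooth}
Let $g,g'\geq2$, and suppose that no prime $p$ satisfies $2g+1<p\leq2g'+1$; this holds in particular if $g'\leq g$. Let $X$ be a compact Riemann surface of genus $g'$. Then $|\Aut(X)|$ divides $D_{g,2}$, except when $g=6$ and $X$ is the Fermat quintic.
\end{theorem}

\begin{proof}
By Bertrand's postulate there is a prime $\ell$ with $2g+1<\ell\leq4g+1$. By hypothesis $2g'+1<\ell$, so $g'-1\leq2(g-1)$. Let $p^r>1$ be the order of a Sylow subgroup of $\Aut(X)$.

If $p=2$, Hurwitz's bound $|\Aut(X)|\leq 84(g'-1)$ gives $2^r\leq168(g-1)<2^{3g+2}$. If $p=3$, Lemma \ref{RH}(i) gives $3^r\leq18(g-1)<3^{g+1}$. In both cases $p^r$ divides $24^gg!$.

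Let $p\geq5$. It is enough to show that
\begin{equation}\label{goal}
2g+1\geq(2r-1)p,
\end{equation}
for then $p^r$ divides $(2g+1)!!$. For $r=1$ this follows from Lemma \ref{RH}(ii) and the hypothesis. In general Lemma \ref{RH}(ii) gives
$$2g+1\geq g'+2>\tfrac12p^{r-1}(p-3).$$
This implies \eqref{goal} for $r\geq3$, since then $p^{r-2}\geq2r-1$. It also implies \eqref{goal} for $r=2$ and $p\geq11$. Two cases remain.

{\it Case i)}\ $p^r=49$. Then $g'\geq15$. The hypothesis applied to the prime $23$ gives $2g+1\geq23$, so \eqref{goal} holds.

{\it Case ii)}\ $p^r=25$. Then $g'\geq6$, and the hypothesis applied to the prime $13$ gives $g\geq6$. If $g\geq7$, then \eqref{goal} holds. If $g=6$, the hypothesis applied to the prime $17$ gives $g'\leq7$, and $X$ is the Fermat quintic by Lemma \ref{RH}(iii). This is a true exception, since $25\nmid D_{6,2}$.
\end{proof}

The failure for a group of order $150$ in genus $6$ was observed in \cite{LX1}; the theorem shows that there is no other. Neither the number of marked points nor the range of genera can be improved. Indeed, for a prime $p\geq5$ the curve $y^2=x^p+1$ has genus $\frac{p-1}2$ and an automorphism of order $p$. For every $g\geq2$ there is a prime with $g+1<p\leq2g+1$, and it does not divide $D_{g,1}$. If $p$ is the least prime above $2g+1$, then $\frac{p-1}2$ is the first genus not covered by the theorem, and $p$ does not even divide $\mathcal D_g$.

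We turn to stable curves. Let $\Sigma$ be a stable curve of arithmetic genus $g'$, where $2\leq g'\leq g$. By \cite[Theorem 1.13]{DM}, the finite group $\Aut(\Sigma)$ acts faithfully on the generalized Jacobian of $\Sigma$. This is a semiabelian variety of dimension $g'$, so its period lattice has rank at most $2g$ and spans its Lie algebra over $\mathbb C$. Hence $\Aut(\Sigma)$ embeds in $GL_{2g}(\mathbb Z)$. Minkowski's bound \cite{Mi} for finite subgroups of this group gives
\begin{equation}\label{mink}
\ord(p,|\Aut(\Sigma)|)\leq\sum_{j\geq0}\left\lfloor\frac{2g}{p^j(p-1)}\right\rfloor,
\end{equation}
which is the bound of \cite{Ho}. For $p=2,3$ the right side equals $\ord(p,24^gg!)$. So only the primes $p\geq5$ need attention.

Let $\Aut_0(\Sigma)$ be the group of automorphisms that map each irreducible component of $\Sigma$ to itself. Its elements may permute the nodes.

\begin{theorem}\label{stable}
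Let $\Sigma$ be a stable curve of arithmetic genus $g'$ with $c$ irreducible components, where $2\leq g'\leq g$. Exclude the case where $g=6$ and $\Sigma$ is the Fermat quintic. Then
\begin{itemize}
\item[i)] $|\Aut_0(\Sigma)|$ divides $D_{g,c+1}$,

\item[ii)] $|\Aut(\Sigma)|$ divides $c!\,D_{g,c+1}$,

\item[iii)] if $c\leq4$, then $|\Aut(\Sigma)|$ divides $D_{g,c+1}$.
\end{itemize}
\end{theorem}

\begin{proof}
The index of $\Aut_0(\Sigma)$ in $\Aut(\Sigma)$ divides $c!$, which for $c\leq4$ has no prime factor $p\geq5$. In view of \eqref{mink}, all three parts follow once we show that, for $p\geq5$, the order of a Sylow $p$-subgroup $P$ of $\Aut_0(\Sigma)$ divides $D_{g,c+1}$. By Theorem \ref{smooth} we may assume that $\Sigma$ is singular.

Let $\Sigma_1,\dots,\Sigma_c$ be the components of the normalization, of genera $g_1,\dots,g_c$. Each of them carries at least one node-branch, that is, a preimage of a node. Let $P_i$ be the image of $P$ in $\Aut(\Sigma_i)$, so that $|P|$ divides $\prod|P_i|$. Define
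$$h_i=g_i+\sum_O\frac{|O|-1}2,$$
where $O$ runs over the $P$-orbits of node-branches on $\Sigma_i$. Since $|P|$ is odd, $h_i$ is an integer.

Suppose that $\Sigma$ has $\delta$ nodes, forming $\delta'$ orbits under $P$. No element of $P$ interchanges the two branches of a node. So each orbit of nodes gives two orbits of node-branches of the same size. All nodes in one orbit join the same components, and $\Sigma$ is connected, so $\delta'\geq c-1$. Therefore
$$\sum_{i=1}^ch_i=\sum_{i=1}^cg_i+\delta-\delta'\leq\sum_{i=1}^cg_i+\delta-c+1=g'\leq g.$$
By Theorem \ref{exact}, the product $\prod(2h_i+1)!!$ divides $D_{g,c+1}$. It remains to prove that $|P_i|$ divides $(2h_i+1)!!$.

{\it Case i)}\ $g_i\leq1$. If $g_i=0$, then $P_i$ is a cyclic group of rotations and acts freely outside two points, while $\Sigma_i$ has at least three node-branches. If $g_i=1$, then $P_i$ consists of translations, because $p\geq5$. In both cases some orbit $O$ has $|P_i|$ elements. So the odd number $|P_i|$ is at most $2h_i+1$, and it divides $(2h_i+1)!!$.

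{\it Case ii)}\ $g_i\geq2$. Since $g_i\leq h_i$ and $\ord(p,D_{h_i,2})=\ord(p,(2h_i+1)!!)$, Theorem \ref{smooth} gives the claim unless $h_i=g_i=6$ and $P_i\cong(\mathbb Z/5)^2$. But $h_i=g_i$ means that $P_i$ fixes every node-branch on $\Sigma_i$, and the stabilizer of a point is cyclic. So this does not occur.
\end{proof}

To see that the theorem is sharp, let $C$ be the genus $2$ curve $y^2=x^5+1$. It has an automorphism of order $5$ fixing the points $(0,\pm1)$. Form a chain of $c$ copies of $C$ by gluing $(0,1)$ on each copy to $(0,-1)$ on the next. The result has genus $2c$, and $5^c$ divides $|\Aut_0|$. By Corollary \ref{limit}, $5^c\nmid D_{2c,c}$. So for no $c$ can $D_{g,c+1}$ be replaced by $D_{g,c}$ in (i). Closing a chain of five copies into a ring gives a curve of genus $11$ with $5^6$ dividing $|\Aut|$, whereas $\ord(5,\mathcal D_{11})=5$. So (iii) fails for $c=5$, however many marked points are allowed.

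Finally, we determine the pairs $(g,n)$ for which the divisibility holds for all stable curves.

\begin{corollary}
Let $g\geq2$ and $n\geq1$. Then $|\Aut(\Sigma)|$ divides $D_{g,n}$ for every stable curve $\Sigma$ of genus between $2$ and $g$ if and only if $g\leq9$ and $n\geq\lfloor g/2\rfloor+1$.
\end{corollary}

\begin{proof}
Put $k=\lfloor g/2\rfloor$. If $g\leq9$ and $p\geq5$, the right side of \eqref{mink} is $\lfloor\frac{2g}{p-1}\rfloor$. For $n\geq k+1$ this equals $\ord(p,D_{g,n})$ by Corollary \ref{limit}. So the condition is sufficient.

Conversely, the chain of $k$ copies of $C$ shows that $5^k\mid D_{g,n}$ is necessary, and this forces $n\geq k+1$. If $g\geq10$, we adapt the example of \cite[Section 4]{LX1}. Attach five copies of $C$, each by its point $(0,-1)$, to a sphere at the fifth roots of unity. If $k>5$, attach also a chain of $k-5$ copies at the origin, by the free point $(0,-1)$ of its first copy. This stable curve has genus $2k\leq g$, and the order of its automorphism group is divisible by $5^{k+1}$, which does not divide $\mathcal D_g$.
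\end{proof}

\begin{thebibliography}{99}

\bibitem{Bu} A. Buryak, {\it Double ramification cycles and the $n$-point function for the moduli space of curves}, Mosc. Math. J. {\bf 17} (2017), 1--13.

\bibitem{DM} P. Deligne and D. Mumford, {\it The irreducibility of the space of curves of given genus}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 36} (1969), 75--109.

\bibitem{Ho} D. Holmes, {\it Denominators of Hodge integrals and Minkowski numbers}, arXiv:2610.30274.

\bibitem{IZ} C. Itzykson and J.-B. Zuber, {\it Combinatorics of the modular group II: the Kontsevich integrals}, Internat. J. Modern Phys. A {\bf 7} (1992), 5661--5705.

\bibitem{Ko} M. Kontsevich, {\it Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. {\bf 147} (1992), 1--23.

\bibitem{LX1} K. Liu and H. Xu, {\it Intersection numbers and automorphisms of stable curves}, Michigan Math. J. {\bf 58} (2009), 385--400; arXiv:math/0608209.

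\bibitem{LX2} K. Liu and H. Xu, {\it New properties of the intersection numbers on moduli spaces of curves}, Math. Res. Lett. {\bf 14} (2007), 1041--1054; arXiv:math/0609367.

\bibitem{LX3} K. Liu and H. Xu, {\it The $n$-point functions for intersection numbers on moduli spaces of curves}, Adv. Theor. Math. Phys. {\bf 15} (2011), 1201--1236; arXiv:math/0701319.

\bibitem{LX4} K. Liu and H. Xu, {\it A remark on Mirzakhani's asymptotic formulae}, Asian J. Math. {\bf 18} (2014), 29--52.

\bibitem{Mi} H. Minkowski, {\it Zur Theorie der positiven quadratischen Formen}, J. Reine Angew. Math. {\bf 101} (1887), 196--202.

\bibitem{Ok} A. Okounkov, {\it Generating functions for intersection numbers on moduli spaces of curves}, Int. Math. Res. Not. (2002), 933--957.

\bibitem{Sh} G. C. Shephard, {\it Combinatorial properties of associated zonotopes}, Canad. J. Math. {\bf 26} (1974), 302--321.

\bibitem{Wi} E. Witten, {\it Two-dimensional gravity and intersection theory on moduli space}, Surveys in Differential Geometry {\bf 1} (1991), 243--310.

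\end{thebibliography}

\end{document}
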